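\documentclass[onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DD}{{\cal D}}

\begin{document}

\title{Long Rate $(n-1)/n$ MDS Convolutional Codes:\\ Algebraic Constructions and Upper Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta(q,n)$ be the largest $\DD$ for which a systematic rate $(n-1)/n$ convolutional code over $GF(q)$ has column distance profile $[2,3,\ldots,\DD]$. Barbero and Ytrehus found the longest such codes over $GF(2^m)$ for $\DD\le 4$, and asked for constructions and upper bounds for larger distances. We give algebraic constructions of distance 5 over fields of size $4n^2$ and of distance 6 over fields of size $64n^3$. Both save a factor of order $n$ over counting arguments. We show that distance 5 forces $n=O(q^{3/4})$, which determines $\Delta(2^m,n)$ for all but a vanishing fraction of the lengths $n\le 2^m$. For arbitrary distances and all $q\ge n\ge2$ we prove
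\[ d/4\le \Delta(q,n)\le 1100\,d^3\min\{\log_2 n,\log_2 8d\},\qquad d=\log q/\log n .\]
Thus the distance stays bounded exactly when $n$ is at least a fixed power of $q$.
\end{abstract}

\section{Introduction}

A receiver on a packet erasure channel should recover a lost packet as soon as enough parity packets have arrived. With one parity packet in each block of $n$, the codes that guarantee this are the MDS convolutional codes, whose column distances are $2,3,\ldots,\DD$. The price is the size of the field.

Barbero and Ytrehus \cite{BY} posed the problem of determining the largest possible distance $\Delta(q,n)$. They solved it over $GF(2^m)$ for $n=2^m$ and $n=2^{m-1}$, found codes of larger distance by computer search, and proved that
\begin{equation}\label{eq:BY}
q-1\ge(\DD-2)(n-1).
\end{equation}
They left open whether there are algebraic constructions like theirs for $\DD\ge5$, and how good an upper bound can be for such distances. The case of main interest is a moderate distance and a large $n$. In that case (\ref{eq:BY}) would allow fields of size $O(n)$ for every fixed $\DD$.

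\subsection{Contributions}

Section~\ref{sec:new} presents one family of parity check polynomials whose truncations give the distance 4 code of \cite{BY} and new codes of distances 5 and 6. Section~\ref{sec:bounds} contains two upper bounds. The first shows that linear field size is impossible from $\DD=5$ on. The second, Theorem~\ref{thm:main}, shows that for fixed $\DD$ the field size must be $n^{\Omega((\DD/\log\DD)^{1/3})}$. Together with a standard existence argument, it determines $\Delta(q,n)$ up to a polynomial for all $q$ and $n$. We do not determine the exact order of growth.

Table~\ref{tab:summary} expresses the results in terms of the length. Logarithms are to base 2 unless written $\ln$.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\DD$ & Length achieved & Upper bound on the length & Source\\
\hline
3 & $q$ & $q$ & \cite{BY}\\
4 & $q/2$ & $q/2$ & \cite{BY}\\
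5 & $2^{\lfloor m/2\rfloor-1}$ \ ($m\ge4$) & $1+\sqrt2\,(q+1)^{3/4}$ & Theorems~\ref{thm:con}, \ref{thm:five}, Remark~\ref{rem:odd}\\
6 & $q^{1/3}/4$ \ ($3\mid m$, $m\ge9$) & $1+\sqrt2\,(q+1)^{3/4}$ & Theorems~\ref{thm:con}, \ref{thm:five}\\
$\ge3$ & $\lfloor q^{1/(4\DD)}\rfloor$ & $q^{11(\log(8\DD)/\DD)^{1/3}}$ & Proposition~\ref{prop:exist}, Corollary~\ref{cor:fixed}\\
\hline
\end{tabular}
\vspace{0.1cm}
\caption{Lengths of MDS codes of distance $\DD$ over $GF(q)$, $q=2^m$.}
\label{tab:summary}
\end{center}
\end{table}

\section{Background}

\subsection{Notation}

Let $\F=GF(q)$ and $n\ge2$. A systematic code of rate $(n-1)/n$ has a parity check matrix
\[H(x)=(f_1(x),\ldots,f_n(x)),\qquad f_n=1.\]
Fix a truncation index $L$. A \emph{position} is a pair $(t,u)$ with \emph{time} $0\le t\le L$ and $1\le u\le n$. Its \emph{column} is the coefficient vector of $x^tf_u(x)$ modulo $x^{L+1}$, with rows numbered $0,\ldots,L$. The \emph{parity position} $(t,n)$ has the $t$th unit vector as its column. The other positions are \emph{information positions}.

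A \emph{word} assigns a field element to each position. Its \emph{syndrome} is the corresponding linear combination of columns. The column distance $d_b$ is the least weight at times $0,\ldots,b$ of a word that is nonzero at time 0 and whose syndrome vanishes in rows $0,\ldots,b$. Always $d_b\le b+2$.

As in \cite{BY}, a code is \emph{MDS of distance $\DD=L+2$} if $d_b=b+2$ for all $b\le L$. Truncating the $f_u$ to degree $L$ then makes the free distance equal to $\DD$. The largest such $\DD$ is $\Delta(q,n)$.

\subsection{MDS codes and superregular matrices}

The following form of the superregularity criterion \cite{Gab,GRS,BY} is the only property of MDS codes that we use.

\begin{definition}
A set of positions is \emph{$b$-admissible} if all its times are at most $b$ and, for each $0\le a\le b$, at most $b-a+1$ of its positions have time at least $a$.
\end{definition}

\begin{lemma}\label{lem:crit}
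(a) In an MDS code of distance $L+2$, the columns of any $b$-admissible set, $b\le L$, are linearly independent in rows $0,\ldots,b$.

(b) If for every $b\le L$ every $b$-admissible set of $b+1$ positions has nonzero determinant in rows $0,\ldots,b$, then the code is MDS of distance $L+2$.
\end{lemma}

Existence over large fields follows by counting minors \cite{HST,Lieb}. For fixed $\DD$, a given column occurs in a number of relevant minors of order $n^{\DD-2}$, and this is the field size to which such arguments lead. We record a version that is uniform in all parameters.

\begin{proposition}\label{prop:exist}
$\Delta(q,n)\ge \log q/(4\log n)$.
\end{proposition}

Both statements are standard. Proofs are included in Appendix~A.

\subsection{Earlier constructions and bounds}

The general explicit constructions \cite{GRS,ANP,ANNR} use much larger fields than the counting arguments. Smaller fields are known for $L=1$ and general rates \cite{Chen,DLSS}. These constructions place most coefficients in a subfield, a device that we also use.

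For rate $(n-1)/n$, the strongest necessary condition that we have found in the literature is (\ref{eq:BY}). Chen \cite{Chen} applied a second moment method of Gopi, Guruswami and Yekhanin \cite{GGY} to codes with $r$ parity symbols per block. His exponent of $n$ is $r/\lceil r/L\rceil-1$, which is zero for $r=1$. His general bound $\Omega_L(n^{L-1})$ is derived by puncturing to $r=L$, so that derivation does not cover our codes.

\section{New codes}\label{sec:new}

Let $\F_0=GF(2^\mu)$, let $A$ be an additive subgroup of $\F_0$, and let $\kappa,\eta\in\F_0$. Let $z$ lie in an extension of $\F_0$. For $a\in A$ put
\begin{equation}\label{eq:family}
f_a=1+ax+(a^2+\kappa a)x^2+(a^3+\kappa a^2+za)x^3+(a^4+\kappa a^3+\eta za^2+z^2a)x^4 .
\end{equation}
We index the $n=|A|$ positions of a block by $A$, with $f_0=1$ as the parity position. For a hyperplane $A$ and $\kappa\notin A$, the truncation to degree 2 is the distance 4 code of \cite{BY}.

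\begin{theorem}\label{thm:con}
(a) Let $\mu\ge2$, let $A$ have index 2, let $\kappa\notin A$, and let $z$ have degree 2 over $\F_0$. Then (\ref{eq:family}), truncated to degree 3, defines an MDS code of distance 5 with $q=4n^2$.

(b) Let $\mu\ge3$, let $A$ have index 4 and contain 1, let $\kappa,\eta$ be a basis of $\F_0/A$ over $GF(2)$, and let $z$ have degree 3 over $\F_0$. Then (\ref{eq:family}) defines an MDS code of distance 6 with $q=64n^3$.
\end{theorem}

\begin{proof}
Let $L=3$ in (a) and $L=4$ in (b). We apply Lemma~\ref{lem:crit}(b) to a $b$-admissible set of $b+1$ positions.

\emph{Step 1: Divided differences.} Suppose that the set contains $a_1,\ldots,a_i$ at time $c$. Replace the columns $x^cf_{a_1},\ldots,x^cf_{a_i}$ by $x^c$ times the divided differences of $a\mapsto f_a$ at $a_1,\ldots,a_{k+1}$, for $k=0,\ldots,i-1$. This multiplies the determinant by a nonzero constant. Call the new columns $(c,k)$.

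The $k$th divided difference of $a^s$ is the complete symmetric polynomial $h_{s-k}(a_1,\ldots,a_{k+1})$. Hence the column $(c,k)$ \emph{starts}, that is, has its first nonzero entry, in row $c+k$. From there on its entries are
\[
\begin{array}{lllll}
k=0:&1,&a_1,&a_1^2+\kappa a_1,&za_1+a_1^3+\kappa a_1^2,\ \ldots\\
k=1:&1,&\kappa+h_1,&z+\kappa h_1+h_2,&z^2+\eta zh_1+\kappa h_2+h_3\\
k=2:&1,&\kappa+h_1,&\eta z+\kappa h_1+h_2\\
k=3:&1,&\kappa+h_1\\
k=4:&1.
\end{array}
\]
Note that $h_1\in A$.

\emph{Step 2: Diagonal blocks.} For each $r\le b$, at most $b-r+1$ columns start in row $r$ or later. To see this, let $c$ be the earliest time of such a column. If $c\ge r$, admissibility gives the claim. If $c<r$, at most $b-c+1$ columns have time at least $c$, and $r-c$ of these start before row $r$.

Thus at least $r$ columns start before row $r$. Cutting at every $r$ where equality holds makes the matrix block triangular with square diagonal blocks. In a block of size $t$, at least $i+1$ columns start in the first $i$ rows, for $1\le i<t$. In particular, at most one column starts in the last row of any block.

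Blocks of size 1 have determinant 1. Row 0 is such a block, since only $(0,0)$ can start there. Consider a block of size $t\ge2$ with first row $r\ge1$. A column $(c,k)$ with $k\ge1$ that starts in row $r$ is preceded by $(c,k-1)$, which starts in the last row of the previous block. So there is at most one such column. It follows that exactly two columns start in row $r$, namely $(r,0)$ and $(r-k,k)$, where $1\le k\le r\le L-t+1$.

Subtract the first of these columns from the second and expand along row $r$. What remains is a determinant of size $t-1$. We call the column obtained by the subtraction $v$.

\emph{Step 3: The three block sizes.} Write $*$ for any element of $\F_0$, and $\kappa'$ for any element of $\kappa+A$.

If $t=2$, the determinant is $\kappa'\ne0$.

If $t=3$, then $v$ is $(\kappa',z+*)$ or, only in case (b), $(\kappa',\eta z+*)$. The other column is $(1,*)$. The determinant is $z+*$ or $\eta z+*$, which is nonzero.

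If $t=4$, then $L=4$, $r=k=1$, and $v=(\kappa',\,z+*,\,z^2+*z+*)$. Of the other two columns, one starts in row 2 and the other in row 2 or 3. A column that starts in row 2 has the form $(1,\beta,\gamma z+*)$ with $\beta,\gamma\in\F_0$. By Step 1,
\[
\beta+\gamma\in A,\qquad \beta+\gamma\in\kappa+A,\qquad \beta+\gamma\in\kappa+\eta+A
\]
for $k=0,1,2$, respectively. These three cosets are distinct.

The determinant is a polynomial of degree at most 2 in $z$ over $\F_0$. If one column starts in row 3, that column is $(0,1,*)$ and the coefficient of $z^2$ is 1. If both start in row 2, the coefficient of $z^2$ is $(\beta_1+\gamma_1)+(\beta_2+\gamma_2)$. It is nonzero, because columns that start in the same row have different $k$. Since $z$ has degree 3, the determinant is nonzero.
\end{proof}

\begin{remark}\label{rem:odd}
Distance 5 does not need a subfield. For $L=3$, the determinant of a block of size 3 is $z$ plus a quadratic form, with coefficients in $GF(2)$, in $\kappa$ and elements of $A$. Let $m\ge4$, $GF(2^m)=GF(2)(y)$ and $\mu=\lfloor m/2\rfloor$. Let $A$ be the span of $1,\ldots,y^{\mu-2}$, and put $\kappa=y^{\mu-1}$ and $z=y^{2\mu-1}$. The quadratic form has degree at most $2\mu-2$ in $y$, so it cannot cancel $z$. Hence $\Delta(2^m,2^{\lfloor m/2\rfloor-1})\ge5$.
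\end{remark}

For example, we obtain distance 5 with $n=32$ over $GF(2^{12})$ and with $n=64$ over $GF(2^{14})$. The longest code of distance 5 listed in \cite{BY} has $n=17$, over $GF(2^{10})$, where our construction gives $n=16$.

\section{Upper bounds}\label{sec:bounds}

\subsection{Distance five}

\begin{theorem}\label{thm:five}
If $\Delta(q,n)\ge5$, then $n\le1+\sqrt2\,(q+1)^{3/4}$.
\end{theorem}

\begin{proof}
Regard rows $1,2,3$ as coordinates in the projective plane over $\F$, and put $M=\binom n2$. Each pair of columns of time 0 has a combination that vanishes in row 0, which gives a point. Each pair of columns of time 1 spans a line.

Apply Lemma~\ref{lem:crit}(a) with $b=3$. Up to four columns of time 0 are independent, so the $M$ points are distinct. Up to three columns of time 1 are independent, so the $M$ lines are distinct. Two columns of each kind are independent, so none of the points lies on any of the lines.

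We finish with a standard incidence estimate (cf.\ \cite{Hae}). Let $V=q^2+q+1$, and let $Z$ count our points on a uniformly random line. Then $\mathbb EZ=M(q+1)/V$. Two given points lie on the line with probability $1/V\le((q+1)/V)^2$, so $\operatorname{Var}Z\le\mathbb EZ$. Therefore $M/V\le\Pr[Z=0]\le1/\mathbb EZ$. This gives $M^2\le V^2/(q+1)\le(q+1)^3$.
\end{proof}

Shortening the codes of \cite{BY} and using (\ref{eq:BY}) now gives exact values.

\begin{corollary}
Let $q=2^m$. Then $\Delta(q,n)=4$ for $1+\sqrt2\,(q+1)^{3/4}<n\le q/2$, and $\Delta(q,n)=3$ for $q/2<n\le q$.
\end{corollary}

For instance, $\Delta(2^{14},n)=4$ for $2050\le n\le8192$.

\subsection{Arbitrary distances}

\begin{theorem}\label{thm:main}
Let $q\ge n\ge2$ and $d=\log q/\log n$. Then
\[\Delta(q,n)\le1100\,d^3\min\{\log n,\log 8d\}.\]
\end{theorem}

\begin{corollary}\label{cor:fixed}
An MDS code of distance $\DD\ge3$ satisfies
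\[q\ge n^{\frac1{11}(\DD/\log 8\DD)^{1/3}}.\]
Moreover, $\Delta(q,n)$ is bounded on a set of pairs $(q,n)$ with $q\ge n$ if and only if $\log q/\log n$ is bounded on that set.
\end{corollary}

\begin{proof}
By (\ref{eq:BY}) we have $q\ge n$. If $d>\DD$, the inequality is clear. Otherwise $\DD\le1100\,d^3\log8\DD$. The last statement follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:exist}.
\end{proof}

The proof of Theorem~\ref{thm:main} divides time into three parts. In the first part we build many sparse words. In the last part we observe their syndromes, and show that suitable linear combinations fill a constant fraction of a large space. The middle part supplies a pool of columns which do not depend on the choices made in the first part. Almost every vector of the space is a short combination of pool columns, and this yields a codeword of too small a weight.

\subsubsection{Parameters}

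Let $j=2^\tau$ be the power of two with $4d\le j<8d$, and put
\[
\nu=j(n-1),\qquad w=1+\Big\lceil\frac{4\log q}{\log\nu}\Big\rceil,\qquad \ell=\lfloor6dw\tau\rfloor+1,
\]
\[
T_0=j(\ell+1),\qquad T_1=T_0+j\ell,\qquad b=T_1+\ell-1 .
\]
Note that $\nu\ge\max\{4,j,n\}$. Assume that there is an MDS code of distance $b+2$. We will derive a contradiction.

Let $R=\{T_1,\ldots,b\}$ be the set of $\ell$ \emph{observed rows}. The \emph{pool} consists of the information positions at times $T_0,\ldots,T_1-1$. Split it into $\ell$ groups of $\nu$ positions.

\begin{lemma}\label{lem:pool}
For $I\subseteq R$, any $|I|$ pool columns are linearly independent in the rows $I$. Consequently $\nu\le q$ and $\ell+1\le q$.
\end{lemma}

\begin{proof}
Suppose that a nontrivial combination vanishes in the rows $I$. Cancel its other entries by parity columns at the times in $[T_0,b]\setminus I$. For $a\le T_1$, at most $|I|+(b-a+1-|I|)$ of the positions used have time at least $a$. From time $T_1$ on, at most one position per time is used. So the set is $b$-admissible, contradicting Lemma~\ref{lem:crit}(a).

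Taking $|I|=2$ gives $\ell\nu\le q+1$. Since $\ell\ge2$ and $\nu\ge4$, both inequalities follow.
\end{proof}

\subsubsection{Many syndrome matrices}

Put $t_i=(i-1)(\ell+1)$ for $i=1,\ldots,j$. Given $\omega\in\{1,\ldots,n\}^{j\times\ell}$, choose one \emph{pivot} position at each time before $T_1$. At time $t_i+k$, $1\le k\le\ell$, the pivot is $(t_i+k,\omega_{i,k})$. At all other times it is the parity position.

In the rows before $T_1$, the pivot columns form a triangular matrix with nonzero diagonal. So there is a unique word $c_i(\omega)$ that has the value 1 at $(t_i,1)$, is otherwise supported on the pivots, and has zero syndrome in those rows. It vanishes before time $t_i$. Let $Y(\omega)$ be the $\ell\times j$ matrix whose $i$th column is the syndrome of $c_i(\omega)$ in the rows $R$. For $J\subseteq\{1,\ldots,j\}$, let $Y_J$ be its restriction to the columns $J$.

\begin{lemma}\label{lem:inj}
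The $n^{j\ell}$ matrices $Y(\omega)$ are distinct.
\end{lemma}

\begin{proof}
Suppose that $Y(\omega)=Y(\omega')$ with $\omega\ne\omega'$. Let $i$ be the largest index for which $\omega_{i,k}\neq\omega'_{i,k}$ for some $k$, and put $t=t_i+k$.

The word $c_i(\omega)-c_i(\omega')$ has zero syndrome in rows $0,\ldots,b$. Its support lies in a set with one position at each time in $[t_i,T_1)$ and at most $\ell$ further positions at these times. That set is $b$-admissible, so $c_i(\omega)=c_i(\omega')$.

The two pivots at time $t$ differ, so $c_i(\omega)$ vanishes at time $t$. Its support then lies in $(t_i,1)$ together with the pivots at the times in $[t_i,T_1)\setminus\{t\}$. This set is $(T_1-1)$-admissible. Hence $c_i(\omega)=0$, a contradiction.
\end{proof}

\subsubsection{Few vectors avoid the pool}

The next lemma uses the second moment method in the manner of \cite{GGY,Chen}.

\begin{lemma}\label{lem:few}
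Let $|J|\ge2$, let $\xi\in\F^J$ be nonzero, and let $I\subseteq R$ have $m=w|J|$ elements. As $\omega$ varies, the restriction of $Y_J(\omega)\xi$ to the rows $I$ takes at most $q^{m-2}$ values.
\end{lemma}

\begin{proof}
Put $i=|J|$. For each choice $\sigma$ of one position from each of the first $m-i$ groups of the pool, let $U_\sigma\subseteq\F^I$ be the span of the chosen columns in the rows $I$.

We first show that the restriction of $Y_J(\omega)\xi$ lies in no $U_\sigma$. If it did, we could subtract a word supported on $\sigma$ from $\sum_{k\in J}\xi_kc_k(\omega)$ so as to cancel the syndrome in the rows $I$. Parity positions at the times in $[T_0,b]\setminus I$ then cancel the rest of the syndrome.

The resulting word is nonzero, since it has the value $\xi_k$ at $(t_k,1)$. Its support lies in a set with one position at each time in $[0,b]\setminus I$, and $i+(m-i)=m$ further positions before time $T_1$. This set is $b$-admissible, a contradiction.

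It remains to count the vectors outside all $U_\sigma$. Let $y$ be uniform in $\F^I$, and let $Z$ be the number of $\sigma$ with $y\in U_\sigma$. By Lemma~\ref{lem:pool}, $U_\sigma$ has codimension $i$. If $\sigma$ and $\sigma'$ differ in $\delta$ groups, the same lemma shows that $U_\sigma\cap U_{\sigma'}$ has codimension $i+\min\{\delta,i\}$. Averaging over independent uniform $\sigma,\sigma'$ gives
\[
\frac{\mathbb EZ^2}{(\mathbb EZ)^2}=\mathbb E\,q^{\,i-\min\{\delta,i\}}\le1+q^i\,\mathbb E\,q^{-\delta}\le1+q^i\Big(\frac1\nu+\frac1q\Big)^{m-i}.
\]
Since $4\le\nu\le q$, we have $1/\nu+1/q\le\nu^{-1/2}$. Also $m-i\ge4i\log q/\log\nu$. By Chebyshev's inequality, $\Pr[Z=0]\le q^{i}q^{-2i}\le q^{-2}$.
\end{proof}

\subsubsection{Branching sets}

Let $W$ be a nonempty finite set of sequences of length $\ell$.

\begin{definition}
A set $I\subseteq\{1,\ldots,\ell\}$ is \emph{branching} for $W$ if there is a nonempty $W'\subseteq W$ with the following property. For every $r$, each prefix of length $r-1$ that occurs in $W'$ is followed in $W'$ by exactly $q^2$ different letters if $r\in I$, and by exactly one letter if $r\notin I$.
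\end{definition}

Pruning shows that subsets of branching sets are branching. The induction in the next lemma follows Pajor's proof of the Sauer--Shelah lemma \cite{Paj}.

\begin{lemma}\label{lem:label}
Each sequence in $W$ can be labeled with a branching set so that the following holds. For each label $I$, each $r\notin I$ and each prefix of length $r-1$, fewer than $q^2$ letters follow that prefix among the sequences labeled $I$.
\end{lemma}

\begin{proof}
We use induction on $\ell$, labeling the empty sequence with $\emptyset$. For each first letter $a$, label the set $W_a$ of its continuations by subsets of $\{2,\ldots,\ell\}$.

For each such subset $I'$, count the letters $a$ for which $I'$ is used in $W_a$. If there are at least $q^2$, give the label $I'\cup\{1\}$ to all sequences whose continuation is labeled $I'$. Otherwise give them the label $I'$. In the first case, $q^2$ of these letters and their witnessing subsets show that the label is branching. In the second case one letter suffices.

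The required bound holds for $r=1$ by construction, and for $r>1$ by induction.
\end{proof}

We identify $R$ with $\{1,\ldots,\ell\}$ and read a matrix $Y_J$ as the sequence of its rows. Let $W_J$ be the set of all $Y_J(\omega)$.

\begin{lemma}\label{lem:nobranch}
If $|J|\ge2$, every branching set for $W_J$ has fewer than $w|J|$ elements.
\end{lemma}

\begin{proof}
Suppose that $I$ is branching and $|I|=m=w|J|$. We use the collision argument behind the leftover hash lemma \cite{ILL}, with one hash function for all rows as in \cite{Zuc}.

Choose a sequence $(y_1,\ldots,y_\ell)$ in the witnessing subset by picking each next row uniformly among those allowed. Independently, choose $\xi$ uniformly in $\F^J$. Put $z_r=y_r\cdot\xi$.

Let $r\in I$. Given the earlier rows, $y_r$ is uniform on $q^2$ distinct vectors. Two distinct vectors have the same product with $\xi$ with probability $1/q$. So the collision probability of $z_r$, averaged over $\xi$, is at most $q^{-2}+q^{-1}$. Entropy is at least the negative logarithm of the collision probability. Jensen's inequality therefore gives, in nats,
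\[
H(z_r\mid\xi,y_1,\ldots,y_{r-1})\ge-\ln(q^{-1}+q^{-2})\ge\ln q-1/q .
\]
The earlier $z$'s are determined by $\xi$ and the earlier rows. By the chain rule and $m\le\ell<q$,
\[H\big((z_r)_{r\in I}\mid\xi\big)>m\ln q-1 .\]
Hence, for some fixed $\xi$, the vector $(z_r)_{r\in I}$ takes more than $q^m/3$ values. This $\xi$ is nonzero, and we have a contradiction to Lemma~\ref{lem:few}.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

Let $\mathcal J$ be the family of subintervals of $\{1,\ldots,j\}$ of size at least 2 that arise by repeated halving, including the whole interval. Then $\sum_{J\in\mathcal J}|J|=j\tau$. Apply Lemma~\ref{lem:label} to each $W_J$, $J\in\mathcal J$. Every matrix $Y(\omega)$ receives a system of labels $(I_J)_{J\in\mathcal J}$, and $|I_J|<w|J|$ by Lemma~\ref{lem:nobranch}. The number of possible systems is at most
\[\prod_{J\in\mathcal J}(\ell+1)^{w|J|}\le q^{wj\tau}.\]

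Fix one system, and count the matrices that receive it, row by row. For row $r$, start with the whole interval and keep halving any current interval $J\in\mathcal J$ for which $r\in I_J$. This partitions the columns into at most $1+|\{J:r\in I_J\}|$ parts.

Each part is a single column or an interval $J$ with $r\notin I_J$. In either case, given the earlier rows, there are fewer than $q^2$ possibilities for the entries of row $r$ in that part. Over all rows there are at most $\ell+wj\tau$ parts. With Lemma~\ref{lem:inj} we obtain
\[
q^{j\ell/d}=n^{j\ell}\le q^{wj\tau}\,q^{2(\ell+wj\tau)} .
\]
Since $j\ge4d$, this implies $j\ell/(2d)\le3wj\tau$. Thus $\ell\le6dw\tau$, contrary to the choice of $\ell$.

We conclude that $\Delta(q,n)\le b+1=(2j+1)\ell+j$. Put $\lambda=\min\{\log n,\log8d\}\ge1$. We have $\tau\le\log8d\le3d$. Also $\tau\log n/\log\nu\le\lambda$, because $\nu\ge\max\{j,n\}$. Hence
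\[
w\tau\le2\tau+4d\,\frac{\tau\log n}{\log\nu}\le10d\lambda ,\qquad \ell\le61d^2\lambda .
\]
Finally, $\Delta(q,n)\le17d\cdot61d^2\lambda+8d\le1100\,d^3\lambda$. \hfill$\square$

\begin{remark}
Beyond the triangular shape and the unit parity columns, the proof uses only the conclusion of Lemma~\ref{lem:crit}(a). It therefore applies to time-varying linear codes as well. The case $n=2$ shows that a triangular totally nonsingular matrix of order $N$, Toeplitz or not, requires $q\ge2^{\Omega(N^{1/3})}$. So the fields of polynomial size conjectured in \cite{Pud} do not suffice.
\end{remark}

\section{Conclusion and open problems}

We have extended the distance 4 construction of \cite{BY} to distances 5 and 6, with field size $O(n^{\DD-3})$. We have also shown that $\Delta(q,n)$ lies between two fixed powers of $\log q/\log n$, up to constant factors.

The exact order remains open. We expect that $\Delta(q,n)=O(\log q/\log n)$, but our argument does not reach this. It combines about $d$ words and must then cancel about $d$ checks. This takes roughly $d^2$ observed rows for each word, which accounts for the cube.

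For distance 5, the least field size lies between $n^{4/3}$ and $n^2$, up to constants. It would also be interesting to know whether field size $O(n^{\DD-3})$ can be achieved for $\DD\ge7$.

\section*{Appendix A: Proofs of Lemma~\ref{lem:crit} and Proposition~\ref{prop:exist}}

\begin{proof}[Proof of Lemma~\ref{lem:crit}]
(a) A dependency is a nonzero word whose syndrome vanishes in rows $0,\ldots,b$. If its first nonzero time is $a$, shifting shows that its weight is at least $d_{b-a}=b-a+2$. Admissibility allows at most $b-a+1$.

(b) Let $b$ be least with $d_b\le b+1$, and take a word attaining $d_b$. For $1\le a\le b$, its weight before time $a$ is at least $d_{a-1}=a+1$. So its weight is exactly $b+1$, and at most $b-a$ of its nonzero positions have time at least $a$. Its support is thus a $b$-admissible set of $b+1$ positions with zero determinant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
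Treat the coefficients of $f_1,\ldots,f_n$ as indeterminates. Each determinant in Lemma~\ref{lem:crit}(b) is then a nonzero polynomial. To check this, substitute $t_u^iz^{i(i-1)/2}$ for the coefficient of $x^i$ in $f_u$, a weighting like that of \cite{ANNR}.

The exponent of $z$ in row $r$ of a column of time $c$ is $\binom r2+\binom{c+1}2-rc$. So the lowest power of $z$ comes from assigning the rows to the columns in order of time, which admissibility permits. Its coefficient is a monomial times a product of Vandermonde determinants in the $t_u$, and is nonzero.

There are at most $\sum_{b\le L}\binom{n(b+1)}{b+1}\le2(en)^{L+1}$ determinants, each of degree at most $L+1$. Their product has degree at most $(2en)^{L+1}<n^{4(L+1)}$. It therefore takes a nonzero value over $\F$ whenever $q\ge n^{4(L+1)}$.

Dividing by $f_n$ modulo $x^{L+1}$ makes the code systematic without changing these conditions. If $\log q/(4\log n)\ge1$, take $L+1$ to be its integer part. Otherwise the claim is trivial.
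\end{proof}

\end{document}
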